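# On-Off Networks with Strategic Customers: Averaging and Undecidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fluid networks of on-off servers, such as signalized road networks, in which customers with a common destination decide whether to join and which route to take. We show that equilibria exist and that all of them obey an *averaging principle*. Queues are bounded exactly when a static flow problem with time-averaged capacities is feasible, including at critical load. In that case travel times eventually stay within $K\bar L$ of constants, and long-run flows solve the static problem with costs perturbed by at most $K\bar L$. Here $\bar L$ is the longest off duration, and $K$ depends only on the size of the network and the average rates. We then show that the remaining fluctuations can perform arbitrary computation. With one on-off server, one customer class and a series-parallel network, long-run equilibrium throughput may fail to exist. When it exists, no algorithm can approximate it within any constant factor.

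## 1. Introduction

A customer often needs several intermittent servers to complete a trip. A commuter passes a sequence of traffic lights, each of which is on for her direction during part of its cycle and off for the rest. An order in a factory passes through machines that rotate among products. When customers are strategic, they take the quickest route and stay away if even that route is too slow. The timing of one server then affects the demand at all the others.

Sun, Liu and Yan (2025) solve this problem for one server when customers have no choice of route. They find that equilibria consist of *herding cycles*, in which joining and not-joining periods repeat with the server's cycle. Throughput has a closed form, and a linear program gives the best durations. They leave networks with multiple servers open. For networks whose servers are always on, Cominetti, Correa and Olver (2022) show that equilibria settle at the solution of a minimum-cost flow problem. We ask how much of these two theories survives when on-off service and route choice are combined. For predetermined durations and a common destination, the answer has two parts.

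1. *Averaging is valid up to an error proportional to the off durations.* This holds for every network and every equilibrium, with arbitrary offsets and cycle lengths (Theorem 2). In particular, selfish routing keeps queues bounded whenever any routing can. If cycles are short or customers are patient, a static linear program determines long-run performance exactly (Corollary 1).

2. *In general, throughput cannot be computed.* One on-off server fed by ordinary bottleneck roads can make the lengths of successive joining periods follow any prescribed computation (Theorem 3). Approximating throughput within any constant factor is therefore undecidable (Corollary 2). Periodic equilibria exist (Theorem 1), but a system that starts empty need not approach one.

Both parts rest on ordering customers by the time they reach the destination. For the first, we represent an equilibrium by one clock per node and prove an inequality that limits how far the clocks drift apart. For the second, we show that a queue can store a number and that a chain of bottlenecks can amplify it.

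**Organization of the Paper.** Section 2 discusses earlier work, and Section 3 sets up the model. Section 4 treats general networks, beginning with equilibria and ending with the planner's problem. Section 5 treats a single server with access roads. Section 6 lists open questions. The Appendix contains all proofs.

## 2. Related Work

Strategic joining goes back to Naor (1969), and the fluid bottleneck to Vickrey (1969). Our model contains the exogenous regime of Sun et al. (2025). Three further lines of work are relevant.

*Dynamic Congestion Games.* Koch and Skutella (2011) and Cominetti, Correa and Larré (2015) develop the theory for constant capacities, and Sering and Skutella (2018) allow several origins. Pham and Sering (2020) prove existence for one origin and strictly positive time-varying capacities. Off periods violate that assumption and make travel times discontinuous.

For one origin and constant capacities, Cominetti et al. (2022) prove convergence to a steady state when inflow is at most the minimum cut. Olver, Sering and Vargas Koch (2021) extend this to larger inflows. Graf, Ritter and Vargas Koch (2026) treat tolls below capacity. They measure time at the destination, as we do.

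The closest robustness result is that of Olver et al. (2023). They show that approximate single-commodity equilibria converge to the exact one as the perturbation vanishes, and they deduce bounded queues for sufficiently small perturbations. Theorem 2 needs no smallness assumption, gives an explicit linear error bound, and allows several origins and balking. Our potential and its analysis through level sets are adapted from Cominetti et al. (2022). Our induction over nearly tight arcs is related to that of Olver et al. (2023) and to oscillation inequalities for Skorokhod problems (Bernard and El Kharroubi 1991).

*Fixed-Time Signal Control.* With fixed turning proportions and demand below capacity, a signalized network converges to a unique periodic orbit (Muralidharan, Pedarsani and Varaiya 2015, Hosseini and Savla 2017). Theorem 3 shows that convergence fails for strategic customers. Han et al. (2014) examine how well averaged signals reproduce on-off traffic propagation. Theorem 2 gives a guarantee of this kind for long-run equilibrium behavior.

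*Undecidability.* Simulating machines by piecewise affine maps is a standard technique (Koiran, Cosnard and Garzon 1994, Siegelmann and Sontag 1995). Gamarnik and Katz (2009) prove that stability is undecidable for multiclass networks under priority rules. In our construction there is one class, service is first-come-first-served, and the computation is carried out by the customers' own choices.

## 3. Model and Preliminaries

The network is a directed graph $(V,E)$, possibly with parallel arcs, whose destination $o$ has no outgoing arc. Customers of class $i$ arrive at node $s_i\ne o$ at rate $\lambda_i>0$ from time $0$ and have patience $\theta_i\in(0,\infty]$. There are finitely many classes. Every node is reachable from an origin and can reach $o$. Arc $e=(v,w)$ consists of a transit time $\tau_e\ge0$ followed by a first-come-first-served queue. Every directed cycle has positive transit time. We write $[a]_+=\max\{a,0\}$.

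Each queue belongs to one server. A server is off until a given offset, after which it visits its queues cyclically with fixed durations and switchover times. Queue $e$ is thus alternately on for $L_e>0$ time units, at rate $\mu_e>0$, and off for $\bar L_e$ time units. A *road* is an arc that is always on. Different servers may have unrelated cycle lengths.

Let $N_e(t)$ be the service offered to queue $e$ during $[0,t]$, and let $\nu_e=\mu_eL_e/(L_e+\bar L_e)$. Fix $\bar L>0$ with $\bar L\ge\max_e\bar L_e$. For all $t,t'$ beyond the offsets,
$$|N_e(t')-N_e(t)-\nu_e(t'-t)|\le\nu_e\bar L. \tag{1}$$
For $t<0$ we put $N_e(t)=\nu_et$. This convention affects no customer.

An *outcome* splits the arrivals of each class measurably among balking and the simple paths to $o$. The masses $F_e^+(t)$ and $F_e^-(t)$ that have entered and left $e$ by time $t$ are continuous, and the queue length is
$$q_e(t)=F_e^+(t-\tau_e)-F_e^-(t)\ge0.$$
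The unused service $N_e-F_e^-$ is nondecreasing, and it is constant on every interval on which $q_e>0$. A customer who enters $e$ at time $u$ leaves at
$$T_e(u)=\max\{t: N_e(t)\le N_e(u+\tau_e)+q_e(u+\tau_e)\}. \tag{2}$$
As in Sun et al. (2025), she must wait for an on period even if the queue is empty. The function $T_e$ is nondecreasing and right-continuous. The earliest arrival times at $o$ satisfy $A_o(u)=u$ and $A_v(u)=\min_{e=(v,w)}A_w(T_e(u))$.

**Definition 1 (Equilibrium).** An outcome is an equilibrium if the following holds for almost every customer, where $i$ is her class and $u$ her arrival time. She joins if $A_{s_i}(u)-u<\theta_i$ and balks if $A_{s_i}(u)-u>\theta_i$. If she joins, she reaches $o$ at time $A_{s_i}(u)$.

The network starts empty unless we say otherwise. In a *periodic equilibrium*, arrivals and schedules extend over all of $\mathbb R$, cumulative counts are defined up to constants, and strategies and queue lengths are periodic.

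To handle balking, we borrow the return arc of Ford and Fulkerson (1958). For each class $i$ we add an arc $i=(o,s_i)$ with
$$\tau_i=-\theta_i,\qquad \nu_i=\lambda_i,\qquad N_i(t)=\lambda_i[t]_+,$$
and let $F_i^-(t)$ be the mass of class $i$ that has joined by time $t$. The "unused service" of this arc is the mass that has balked. Let $\hat E$ be the enlarged arc set, and put $n=|V|$ and $m=|\hat E|$. The graph $(V,\hat E)$ is strongly connected.

A *long-run flow* is a limit point of $(F_e^-(t)/t)_{e\in\hat E}$ as $t\to\infty$. *Throughput* is $\lim_{t\to\infty}\sum_iF_i^-(t)/t$, if the limit exists. The averaged problem is
$$\min\Big\{\sum_{e\in\hat E}\tau_ey_e:\ y\text{ is a circulation on }\hat E,\ 0\le y\le\nu\Big\}. \tag{LP}$$
If $\theta_i=\infty$, we impose $y_i=\lambda_i$ and drop its cost. When every $\theta_i$ is finite, (LP) is always feasible.

## 4. General Networks

We analyze equilibria in Section 4.1 and apply the results to the choice of durations in Section 4.2.

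### 4.1. Equilibrium Analysis

Consider the customers who reach $o$ at a given moment, and record the time $\ell_v$ at which they pass each node $v$. As that moment advances, these clocks trace a curve.

**Definition 2 (Clock Curve).** A clock curve is a Lipschitz map $\sigma\mapsto(\ell(\sigma),x(\sigma))$ from $\mathbb R$ to $\mathbb R^V\times\mathbb R^{\hat E}$. Each $\ell_v$ is nondecreasing and onto $\mathbb R$, and $x(\sigma)$ conserves flow at every node. For each $e=(v,w)\in\hat E$, with *gap* $g_e=\ell_w-\ell_v-\tau_e$:

- (C1) $x_e$ and $N_e(\ell_w)-x_e$ are nondecreasing;
- (C2) $N_e(\ell_w)-x_e$ is constant on intervals where $g_e>0$;
- (C3) $x_e$ is constant on intervals where $g_e<0$.

Thus an arc with a positive gap uses all the service it is offered, and an arc with a negative gap is avoided.

**Lemma 1 (Clock Representation).**

(i) *Every equilibrium has a clock curve with $x_e=F_e^-(\ell_w)$ for all $e=(v,w)\in\hat E$ and the following properties at every $\sigma$. Each node has a path to $o$ along arcs of $E$ with $g_e\ge0$, and*
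$$A_v(u)\le\ell_o\le A_v(u')\quad\text{whenever }u<\ell_v<u', \tag{3}$$
$$q_e(\ell_v+\tau_e)=[N_e(\ell_w)-N_e(\ell_v+\tau_e)]_+\quad\text{for }e=(v,w)\in E. \tag{4}$$

(ii) *Conversely, every clock curve with $\ell(0)=0$ and $x=0$ on $(-\infty,0]$ induces an equilibrium with $F_e^-(\ell_w)=x_e$. In the periodic setting with common cycle length $C$, a clock curve with $\ell(\sigma+nC)=\ell(\sigma)+C\mathbf 1$ and $nC$-periodic $x'$ induces a $C$-periodic equilibrium.*

Clock curves are continuous even though travel times jump. They can therefore be obtained as limits of solutions to differential equations.

**Theorem 1 (Existence).** *Every network has an equilibrium. If all servers have cycle length $C$ and every $\theta_i$ is finite, it also has a $C$-periodic equilibrium.*

To study the long run, we use the dual objective of (LP), written up to sign and a constant as
$$\Phi(\sigma)=\sum_{e=(v,w)\in\hat E}\nu_e\max\{\ell_w(\sigma)-\ell_v(\sigma),\tau_e\}.$$
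With constant capacities this potential is monotone. With on-off service it can rise in every cycle. The main task is to show that these increases do not accumulate.

Write $\|a\|=\max_va_v-\min_va_v$ and $\nu(S)=\sum_{e\in S}\nu_e$. Let $\eta$ be the least positive value of $\nu(S)-\nu(S')$ over $S,S'\subseteq\hat E$, and set
$$\Gamma=\nu(\hat E)/\eta,\qquad K=(18nm\Gamma)^{m+1}.$$
For integer rates, $\eta\ge1$. Fix an equilibrium and its curve from Lemma 1(i), and choose $\sigma_*$ at which all clocks have passed $0$ and every offset. We write $\Delta$ for the increment over a compact parameter interval. An arc is *tight* on the interval if its gap vanishes somewhere in it.

**Lemma 2 (Endpoint Estimate).** *Let $R\ge\bar L$, and consider a compact interval in $[\sigma_*,\infty)$. If every tight arc has $|g_e|\le R$ at both endpoints, then*
$$\Delta\Phi+\eta\|\Delta\ell\|\le4n\,\nu(\hat E)R.$$

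The lemma places no restriction on the length of the interval or on what tight arcs do between its endpoints. This allows us to remove its hypothesis by induction on the number of tight arcs.

**Lemma 3 (Oscillation Inequality).** *For $\sigma_*\le\sigma\le\sigma'$,*
$$\|\ell(\sigma')-\ell(\sigma)\|\le\frac2\eta\big(\Phi(\sigma)-\Phi(\sigma')\big)+\frac{K\bar L}2.$$

Any relative drift of the clocks beyond $K\bar L/2$ must be paid for by a fall in the potential. Since $\Phi$ is bounded below when (LP) is feasible, the clocks eventually move together.

**Theorem 2 (Averaging Principle).** *Consider any equilibrium, and let $\varepsilon=K\bar L$. If (LP) is infeasible, then $\liminf_{t\to\infty}\sum_eq_e(t)/t>0$. If (LP) is feasible, all queues are bounded. Moreover, there are numbers $d_v$, with $d_o=0$, for which the following hold, where $\gamma_e=d_v-d_w-\tau_e$ for $e=(v,w)\in\hat E$.*

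(i) *For all large $t$, all $v\in V$ and all $e\in E$,*
$$|A_v(t)-t-d_v|\le\varepsilon,\qquad \big|q_e(t)/\nu_e-[\gamma_e]_+\big|\le\varepsilon+\bar L.$$

(ii) *After a finite time, arcs with $\gamma_e>\varepsilon$ leave no service unused, and arcs with $\gamma_e<-\varepsilon$ carry no flow. In particular, almost all of class $i$ then joins if $d_{s_i}<\theta_i-\varepsilon$ and balks if $d_{s_i}>\theta_i+\varepsilon$.*

(iii) *The finite costs in (LP) can each be changed by at most $\varepsilon$ so that every long-run flow is optimal.*

The constant $K$ does not depend on transit times, patience levels, offsets or cycle lengths. The proof uses only the Lipschitz continuity of the $N_e$ and the validity of (1) at large times. It therefore also covers fluctuating demand that satisfies (1), and arbitrary disturbances of finite duration.

### 4.2. Optimal Durations

Small changes in costs do not create new optimal solutions of a linear program. In two regimes, this makes averaging exact.

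**Corollary 1 (Exact Averaging).** *Suppose (LP) is feasible, and consider any equilibrium.*

(i) *Let $\kappa$ be the least nonzero absolute value of the signed cost of a simple undirected cycle of finite-cost arcs, with $\kappa=\infty$ if there is none. If $nK\bar L<\kappa$, every long-run flow is optimal for (LP).*

(ii) *If $\theta_i>\sum_{e\in E}\tau_e+nK\bar L$ for all $i$, throughput exists. It equals the maximum flow to $o$ with supplies $\lambda_i$ and capacities $\nu_e$.*

Part (ii) solves the planner's problem for sufficiently patient customers. Suppose server $k$ serves the arcs $E_k$, has total switchover time $\omega_k$, and may use cycles of length at most $C_k>\omega_k$. Under any durations, long-run flows are feasible for
$$\max\Big\{\sum_iy_i:\ y\ge0\text{ is a circulation},\ y_i\le\lambda_i\ \forall i,\ \sum_{e\in E_k}\frac{y_e}{\mu_e}\le1-\frac{\omega_k}{C_k}\ \forall k\Big\}.$$
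Given an optimal $y$, choose durations $L_e\ge C_ky_e/\mu_e$ that fill a cycle of length $C_k$. Delete the arcs with $L_e=0$ and whatever they disconnect. If the patience levels are finite and exceed the threshold in (ii) for this plan, then *every* equilibrium attains the optimal value, whatever the offsets.

## 5. A Single Server with Access Roads

We now show that no general method can replace Corollary 1 outside its two regimes. There is one class, arriving at $s$ at rate $1$. A *corridor* is a chain of roads leaving $s$, with zero transit times and capacities $1/\Lambda_j$, where $1\le\Lambda_1<\Lambda_2<\cdots$. Different corridors share only $s$. A *lane* is an arc to $o$ from $s$ or from a corridor node. One server visits the lanes cyclically. Such a network is series-parallel.

### 5.1. Equilibrium Analysis

Fix an equilibrium and an on period $[\alpha,\beta)$ of a lane with rate $\mu$ and transit time $\tau$. Put
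$$p=\inf\{u\ge0:A_s(u)\ge\alpha\},\qquad p'=\inf\{u\ge0:A_s(u)\ge\beta\}.$$
We call these the *pointer* before and after the period. For $u\ge0$, the time $A_s(u)$ lies in an on period, so each period begins with the pointer left by the previous one.

A road's *free time* is the time at which it finishes serving the customers who arrived before the pointer, or $-\infty$ if there are none. Let $\rho$ be the maximum of $p$ and the free times of the roads leading to the lane. Let $\Lambda$ be the reciprocal capacity of the last such road, with $\Lambda=1$ for a lane from $s$.

**Lemma 4 (One On Period).** *Suppose $\beta<p+\theta$.*

(i) *(Metered lane.) If $\tau=0$, $\mu(\beta-\alpha)=1$ and $\rho+\Lambda<\alpha$, then $p'=p+1$.*

(ii) *(Deadline lane.) Call $T=\beta-\tau$ the deadline. If $\mu>1$ and $[T-\rho]_+/\Lambda<\mu(\beta-\alpha)$, then $p'=p+[T-\rho]_+/\Lambda$.*

This lemma turns a corridor into an amplifier. Suppose the corridor is empty, the pointer is $r$, and a metered lane draws one unit of customers through it. Road $j$ is then busy until $r+\Lambda_j$, so every road holds a copy of $r$.

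Next let deadline lanes from the ends of roads $1,2,\dots$ be served in that order, with deadlines $\Lambda_1,\Lambda_2,\dots$. If $|r|$ is small, lane $j$ serves mass $[-r]_+/\Lambda_j$. The pointer advances by $G[-r]_+$, where the *gain* $G=\sum_j1/\Lambda_j$ can be arbitrarily large. A platoon that is slightly early thus makes room for many more customers.

### 5.2. Uncomputability of Throughput

A *circuit* is a finite acyclic arrangement of gates $y=[b+\sum_jc_jy_j]_+$ with rational coefficients.

**Theorem 3 (Universality).** *Let a circuit compute $f:[0,1]^D\to[0,1]^D$ and $h:[0,1]^D\to[0,1]$. Put $z^0=0$ and $z^{k+1}=f(z^k)$, and let $R$ be a positive integer. One can construct a network of the above form, with rational data, finite patience and cycle length $C$, and rational numbers $J>0$ and $J'\ge RJ$ with $J+J'<C$, such that the following holds. In every equilibrium, up to a null set, the customers who join are those who arrive in*
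$$\bigcup_{k\ge0}\big[kC,\ kC+J+J'h(z^k)\big].$$

Customers still herd, with one joining and one not-joining period per cycle. The lengths of these periods, however, follow an arbitrary piecewise affine recursion.

**Corollary 2 (Undecidability).**

(i) *For each $R$, there is a number $y>0$ and a family of these networks, differing only in one transit time, with the following property. In each network all equilibria have the same throughput, which is either $y$ or greater than $Ry$, and it is undecidable which case holds. Hence no algorithm approximates equilibrium throughput within any constant factor.*

(ii) *There is such a network in which no equilibrium has a long-run throughput.*

### 5.3. Connection to General Networks

The networks of Theorem 3 have bounded queues by Theorem 2 and periodic equilibria by Theorem 1. Their computation takes place within the error band of Theorem 2. Patience equals two cycle lengths, so delays on the scale of one cycle decide who joins.

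The contrast with the earlier theories is sharp. If customers of a single server cannot choose their queue, throughput has the closed form of Sun et al. (2025). If all arcs are roads, we may take $\bar L$ arbitrarily small, and Corollary 1(i) shows that long-run flows solve (LP). Combining roads with one on-off server makes throughput uncomputable.

## 6. Closing Remarks

In single-destination on-off networks, average capacities determine stability exactly, and they determine long-run flows up to cost perturbations of the order of the off durations. Within that margin, equilibrium behavior can be as complex as computation itself.

Several questions remain. Our constant $K$ is exponential in the size of the network, and we do not know whether a polynomial bound holds. We have not addressed uniqueness in general networks, several destinations, or exhaustive service. Finally, the construction in Section 5 uses very large networks and exact timing. It would be useful to know whether noise makes throughput computable.

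## Appendix. Proofs

### A.1. Proofs in Section 4

**Proof of Lemma 1(i).**

*Step 1: The clocks.* Fix a continuous, strictly increasing $\psi:\mathbb R\to(0,1)$. For $0<\delta<1$, define $A_v^\delta$ as we defined $A_v$, using the exit times $T_e^\delta=T_e+\delta\psi$. Each $A_v^\delta$ is strictly increasing with limits $\pm\infty$. By right-continuity, $A_v^\delta\downarrow A_v$ pointwise as $\delta\downarrow0$.

The function $r_v(t)=\sup\{u:A_v^\delta(u)\le t\}$ is therefore continuous and nondecreasing, and $r_v(t)\le r_o(t)=t$. The Bellman equation gives two facts.

- If $u>r_v$, then $A_w^\delta(T_e^\delta(u))>t$ for every $e=(v,w)\in E$, so $T_e^\delta(u)\ge r_w$. Letting $u\downarrow r_v$ gives $r_w-\delta\le T_e(r_v)$.
- If $v\ne o$ and $u<r_v$, then $u+\tau_e\le T_e^\delta(u)\le r_w$ for some $e=(v,w)\in E$. Letting $u\uparrow r_v$ gives an arc with $r_w\ge r_v+\tau_e$.

Reparametrize $r$ by $\sigma=\sum_vr_v$. The coordinates become $1$-Lipschitz, and the point with $r_o=0$ is bounded uniformly in $\delta$. By Arzelà–Ascoli, the curves converge locally uniformly along a sequence $\delta\downarrow0$ to a curve $\ell$ with $\sum_v\ell_v(\sigma)=\sigma$.

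The limit satisfies (3). Since $\ell_v\le\ell_o$ and each $A_v$ is finite with limits $\pm\infty$, (3) implies that every $\ell_v$ is onto $\mathbb R$. By (2), the relation $t\le T_e(u)$ is closed, so
$$\ell_w\le T_e(\ell_v)\quad\text{for }e=(v,w)\in E. \tag{5}$$
Also, every $v\ne o$ has an outgoing arc with $g_e\ge0$. The gaps around a directed cycle of $E$ have a negative sum, so following such arcs leads to $o$.

*Step 2: The flows.* For $e\in E$, let $x_e(\sigma)$ be the mass that uses $e$ and reaches $o$ by time $\ell_o(\sigma)$. For a return arc $i$, count the mass of class $i$ that reaches $o$ by then. Clearly $x(\sigma)$ is a circulation.

Almost every customer who passes $v$ at time $u$ reaches $o$ at $A_v(u)$, since otherwise she could improve her route. No positive mass passes a node at a single instant. By (3), the customers counted are therefore, up to a null set, those who pass $v$ by time $\ell_v$. Thus $x_e=F_e^-(\ell_w)$ on $\hat E$ and $x_e=F_e^+(\ell_v)$ on $E$. This gives (C1) and Lipschitz continuity.

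*Step 3: Arcs of $E$.* Put $u=\ell_v+\tau_e$, so that $q_e(u)=F_e^-(\ell_w)-F_e^-(u)$. If $g_e\le0$, this forces $q_e(u)=0$. If $g_e>0$, then (5) gives
$$N_e(\ell_w)-N_e(u)\le F_e^-(\ell_w)-F_e^-(u).$$
Equality must hold, which proves (4) and shows that no service is unused on $[\ell_v+\tau_e,\ell_w]$. These intervals overlap for nearby $\sigma$, which proves (C2).

If $g_e<0$, then $F_e^+(\ell_v)=F_e^-(\ell_w)\le F_e^+(\ell_w-\tau_e)$. So $F_e^+$ is constant on $[\ell_w-\tau_e,\ell_v]$, and the same overlap argument proves (C3).

*Step 4: Return arcs.* By (3), class $i$ joins during $(\ell_o-\theta_i,\ell_{s_i})$ if $g_i>0$. It balks during $(\ell_{s_i},\ell_o-\theta_i)$ if $g_i<0$. Conditions (C2) and (C3) follow as in Step 3. ∎

**Proof of Lemma 1(ii).** Define $F_e^-(\ell_w)=x_e$ on $\hat E$ and $F_e^+(\ell_v)=x_e$ on $E$. These functions are well defined and Lipschitz by (C1) and conservation at $v$. The unused service is nondecreasing by (C1).

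*Step 1: Queue dynamics.* Fix $e=(v,w)\in E$. We have $q_e(\ell_w)=F_e^+(\ell_w-\tau_e)-F_e^+(\ell_v)$. This is nonnegative if $g_e>0$ and zero if $g_e=0$.

If $g_e(\sigma)<0$, let $\sigma'$ be the last parameter with $\ell_v(\sigma')=\ell_w(\sigma)-\tau_e$. Then $g_e<0$ on $(\sigma',\sigma]$, so $q_e(\ell_w(\sigma))=0$ by (C3). Thus queues are nonnegative, and a positive queue implies a positive gap. By (C2), no service is unused while the queue is positive.

*Step 2: Exit times.* Let $g_e(\sigma)\ge0$ and $u=\ell_v(\sigma)+\tau_e$. We claim that
$$N_e(u)+q_e(u)=N_e(\ell_w(\sigma)). \tag{6}$$
For a zero gap this follows from Step 1. Otherwise, let $\sigma'$ be the last parameter with $\ell_w(\sigma')=u$. Then $g_e>0$ on $(\sigma',\sigma]$, so
$$N_e(\ell_w(\sigma))-N_e(u)=x_e(\sigma)-x_e(\sigma')=q_e(u).$$

Equation (6) implies (5) for nonnegative gaps, and (5) is immediate for negative gaps. Applying it along paths gives $A_v(\ell_v)\ge\ell_o$ for every $v$.

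If $x_e'(\sigma)>0$, then $g_e(\sigma)\ge0$ by (C3), and $N_e(t)>N_e(\ell_w(\sigma))$ for all $t>\ell_w(\sigma)$ by (C1). Then (6) gives $T_e(\ell_v)=\ell_w$.

*Step 3: Strategies.* Decompose the circulation $x'(\sigma)$ into simple cycles by a fixed measurable rule. All gaps on these cycles are nonnegative, so each consists of one return arc $i$ and a path from $s_i$ to $o$. Send the corresponding mass along that path at time $\ell_{s_i}(\sigma)$. By (C1), this mass does not exceed the arrivals. Let the remaining customers balk.

By Step 2, the joining customers pass each node $v$ of their path at time $\ell_v(\sigma)$. They therefore generate the counts $F^\pm$ and use quickest paths. Their travel time is at most $\theta_i$ because $g_i\ge0$. By (C2), balking occurs only where $g_i\le0$, and there $A_{s_i}(\ell_{s_i})\ge\ell_o\ge\ell_{s_i}+\theta_i$. This is an equilibrium, and the construction preserves periodicity. ∎

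**Proof of Theorem 1.** For an integer $k\ge1$, a point $p\in\mathbb R^V$ and $e=(v,w)\in\hat E$, put
$$\nu_e^k(t)=\frac1k+k\big(N_e(t+\tfrac1k)-N_e(t)\big),\qquad c_e^k(p)=\frac{\nu_e^k(p_w)}{1+\exp(-k(p_w-p_v-\tau_e))}.$$
The Markov chain that jumps from $w$ to $v$ at rate $c_e^k(p)$ is irreducible. Its stationary distribution $\pi^k(p)$ is locally Lipschitz in $p$, and the balance equations say that $(c_e^k\pi_w^k)_e$ is a circulation. The system
$$\ell'=\pi^k(\ell),\qquad x_e'=c_e^k(\ell)\,\ell_w',\qquad x(0)=0 \tag{7}$$
has a unique global solution for each $\ell(0)$. These solutions are Lipschitz uniformly in $k$.

If the initial points stay bounded, a subsequence converges locally uniformly. The integrals of $\nu_e^k$ converge to the increments of $N_e$. The logistic factor lies in $[0,1]$, and it tends to $1$ or $0$ uniformly where the gap is bounded away from zero. Hence the limit satisfies (C1)–(C3).

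*Empty start.* Take $\ell(0)=0$ and pass to the limit on $\sigma\ge0$. Since $\sum_v\ell_v=\sigma$, some clock tends to infinity. If not all do, strong connectivity gives an arc $e=(v,w)$ with $\ell_v$ bounded and $\ell_w\to\infty$. Then $x_e\to\infty$ by (C2), while the flow into $v$ is bounded by (C1). This contradicts conservation. Extend the curve by $\ell_v=\sigma/n$ and $x=0$ for $\sigma<0$, and apply Lemma 1(ii).

*Periodic case.* For $p$ in the hyperplane $\sum_vp_v=0$, solve (7) from $\ell(0)=p$. Let $a(p)=\ell(nC)-p-C\mathbf 1$, which lies in the same hyperplane. Apply Brouwer's theorem to the projection of $p+a(p)$ onto the Euclidean ball of radius $B$ in this hyperplane. We obtain a point at which either $a(p)=0$, or $|p|_2=B$ and $a(p)=cp$ for some $c>0$.

In the second case, $\max_vp_v\ge B/(2n)$. So there is a nonempty proper set $S\subset V$ whose coordinates are positive and exceed all other coordinates by at least $B/(2n^2)$. Put $H=B/(2n^2)-nC-\max_e|\tau_e|$. Throughout $[0,nC]$, arcs entering $S$ have gap at least $H$, and arcs leaving $S$ have gap at most $-H$.

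Clocks in $S$ advance by $C+cp_w\ge C$. If $H>0$, the flow into $S$ is therefore at least $C\min_e\nu_e/2$. The flow out is at most $e^{-H}$ times a constant independent of $k$ and $B$. For a large $B$, independent of $k$, this contradicts conservation.

Hence $a(p)=0$. Since (7) is invariant under translation by $C\mathbf 1$, the solution has the periodicity required in Lemma 1(ii). So does a subsequential limit as $k\to\infty$. ∎

**Proof of Lemma 2.** Put $a=\Delta\ell\ge0$. Let $P$ be the set of arcs whose gap is positive throughout the interval. An arc that is neither tight nor in $P$ has a negative gap throughout. It carries no flow and contributes nothing to $\Delta\Phi$. The tight arcs contribute at most $\nu(\hat E)R$ in total.

For $\min a\le\xi<\max a$, let $S_\xi=\{v:a_v>\xi\}$. Let $U(\xi)$ and $W(\xi)$ be the total capacities $\nu_e$ of the arcs of $P$ that enter and leave $S_\xi$. The contribution of $P$ to $\Delta\Phi$ is
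$$\sum_{e=(v,w)\in P}\nu_e(a_w-a_v)=\int_{\min a}^{\max a}\big(U(\xi)-W(\xi)\big)\,d\xi.$$
Call $\xi$ *good* if no $a_v$ lies in $(\xi,\xi+2R]$. The other levels have measure at most $2R(n-1)$.

Let $\xi$ be good. A tight arc has $|a_w-a_v|\le2R$, so it does not cross the cut $S_\xi$. By Lemma 1(i), some arc with a nonnegative gap at the left endpoint does cross it. That arc lies in $P$, so $U+W>0$.

By (1) and (C2), each arc of $P$ entering $S_\xi$ carries more than $\nu_e(\xi+2R-\bar L)\ge\nu_e(\xi+\bar L)$. Each arc of $P$ leaving $S_\xi$ carries at most $\nu_e(\xi+\bar L)$. Conservation gives $U<W$ if $U>0$. If $U=0$, the same inequality follows from $U+W>0$. Thus $U-W\le-\eta$ at every good level, and
$$\Delta\Phi\le-\eta\|a\|+2R(n-1)\big(\nu(\hat E)+\eta\big)+\nu(\hat E)R\le-\eta\|a\|+4n\,\nu(\hat E)R.\qquad∎$$

**Proof of Lemma 3.** For $0\le k\le m$, define
$$\eta_k=\eta\Big(1-\frac k{2m}\Big),\qquad c_k=4n\,\nu(\hat E)(18nm\Gamma)^k\bar L,\qquad \Psi_k=\Delta\Phi+\eta_k\|\Delta\ell\|.$$
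The quantity $\Psi_k$ is subadditive when an interval is split. We prove by induction that $\Psi_k\le c_k$ on every interval with at most $k$ tight arcs. Lemma 2 with $R=\bar L$ handles intervals with no tight arc, and in particular the case $k=0$.

Let $k\ge1$, and let the set $Z$ of tight arcs be nonempty. Put
$$R=4mc_{k-1}/\eta\ge\bar L,\qquad \zeta(\sigma)=\max_{e\in Z}|g_e(\sigma)|.$$

*Step 1: Subintervals on which $\zeta\ge R$.* Cut such a subinterval into pieces, ending each piece when $\ell$ has first moved by $R/2$ in the seminorm $\|\cdot\|$. There are finitely many pieces, and only the last can be incomplete.

Within a piece, every gap stays within $R/2$ of its initial value. The arc that attains $\zeta$ at the start is therefore not tight on the piece, and the induction hypothesis applies. On a complete piece,
$$\Psi_k=\Psi_{k-1}-\frac\eta{2m}\cdot\frac R2\le c_{k-1}-c_{k-1}=0.$$
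On the last piece, $\Psi_k\le c_{k-1}$. Hence $\Psi_k\le c_{k-1}$ on the whole subinterval.

*Step 2: The full interval.* If $\zeta>R$ throughout, Step 1 suffices. Otherwise, split the interval at the first and last points where $\zeta\le R$. Each outer part is a single point or is covered by Step 1. Lemma 2 applies to the middle part. Therefore
$$\Psi_k\le2c_{k-1}+4n\,\nu(\hat E)R=(2+16nm\Gamma)c_{k-1}\le c_k.$$

Taking $k=m$ proves the lemma, because $\eta_m=\eta/2$ and $2c_m/\eta\le K\bar L/2$. ∎

**Proof of Theorem 2.** Flow rates are bounded, so the mass in transit outside the queues is bounded. If $\sum_eq_e(t)/t\to0$ along a sequence $t\to\infty$, any limit point of $F^-(t)/t$ along that sequence is feasible for (LP). This proves the first assertion.

Now let $y$ be feasible. Since $y$ is a circulation,
$$\Phi\ge\sum_e\big(y_e(\ell_w-\ell_v)+(\nu_e-y_e)\tau_e\big)=\sum_e(\nu_e-y_e)\tau_e,$$
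where $(\nu_i-y_i)\tau_i$ is read as zero if $\theta_i=\infty$. So $\Phi$ is bounded below. Choose $\sigma_0\ge\sigma_*$ with $\Phi(\sigma_0)\le\inf_{\sigma\ge\sigma_*}\Phi(\sigma)+\eta\varepsilon/4$. Lemma 3 gives
$$\|\ell(\sigma)-\ell(\sigma_0)\|\le\varepsilon\quad\text{for all }\sigma\ge\sigma_0.$$
Set $d_v=\ell_o(\sigma_0)-\ell_v(\sigma_0)$. From $\sigma_0$ on, $\ell_o-\ell_v$ stays within $\varepsilon$ of $d_v$, and each finite gap $g_e$ stays within $\varepsilon$ of $\gamma_e$.

Apply (3) with $\ell_v$ just above and just below $t$. This yields the first bound in (i). Equations (4) and (1) yield the second, and hence boundedness of the queues. Part (ii) follows from (C2) and (C3).

Since queues are bounded, every long-run flow $y$ is feasible. By (ii),
$$y_e=\nu_e\ \text{ if }\gamma_e>\varepsilon,\qquad y_e=0\ \text{ if }\gamma_e<-\varepsilon. \tag{8}$$
Replace $\tau_e$ by $\tau_e+\gamma_e$ whenever $|\gamma_e|\le\varepsilon$. Then (8) is complementary slackness for the new costs and the potentials $d$, which proves (iii). ∎

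**Proof of Corollary 1.** By (8), every residual arc of a long-run flow has reduced cost at least $-\varepsilon$. Every simple residual cycle thus has cost at least $-n\varepsilon$.

In case (i), no residual cycle can have negative cost, so the flow is optimal. In case (ii), suppose there is an augmenting path from an origin with $y_i<\lambda_i$. Together with arc $i$, it forms a residual cycle of cost at most $\sum_{e\in E}\tau_e-\theta_i<-n\varepsilon$, which is impossible. So every long-run flow is a maximum flow. ∎

### A.2. Proofs in Section 5

**Proof of Lemma 4.** A customer arriving at $u\in(p,p')$ has $A_s(u)\in[\alpha,\beta)$. She joins because $\beta<p+\theta$, and she uses this lane because no other lane is on. Customers who joined before $p$ have left the network by time $\alpha$, and later customers cannot overtake her.

Capacities decrease along a corridor and are at most the arrival rate. By induction along the roads, a customer arriving at $u\in[p,p']$ therefore enters the lane at time $\rho+\Lambda(u-p)$. The entry time is continuous in $u$ beyond $p'$ as well, since roads have continuous exit times.

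(i) The lane's capacity gives $p'-p\le1$. Suppose the inequality is strict. A customer arriving slightly after $p'$ could then reach the lane before $\alpha$ with less than one unit ahead of her. She would leave before $\beta$, contradicting the definition of $p'$.

(ii) Customers served in this period must enter the lane by $T$, so $p'-p\le[T-\rho]_+/\Lambda$. Suppose the inequality is strict. A customer arriving at $u$ slightly after $p'$ could then reach the lane's queue at a time $t<\beta$. The lane's inflow rate is at most $1<\mu$, so once its queue empties during the on period it stays empty until $\beta$. She would therefore leave by
$$\max\{t,\ \alpha+(u-p)/\mu\}<\beta, \tag{9}$$
which is again a contradiction. ∎

**Proof of Theorem 3.**

*Step 1: Normalizing the circuit.* After the substitution $z\mapsto\mathbf 1-z$, we may assume that $z^0=\mathbf 1$. For each gate or input $y$, choose a rational upper bound $B$ and add the gate $\bar y=[B-y]_+$. A term $cy$ equals $G_1B-G_1\bar y-G_2y$ for any $G_1,G_2\ge1$ with $G_1-G_2=c$. So every gate can be written as
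$$y=\Big[b-\sum_jG_jy_j\Big]_+,\qquad G_j\ge1.$$
Each term is supplied by an *ordinary wire* of weight $G_j$.

Replace the $i$th input by the two gates
$$\chi_i=[1-\kappa_iw_i]_+,\qquad z_i=[1/\kappa_i-\chi_i/\kappa_i]_+.$$
Here $w_i$ is the output $f_i$ of the previous cycle, supplied by a *carry wire*, and $\kappa_i\in(0,1]$ is fixed in Step 3. Note that $z_i=w_i$.

Finally, append the gates $\bar h=[1-h]_+$ and $[1-\bar h]_+$. The second has value $h$ and a single outgoing wire, the *output wire*. Order the gates topologically, with the $\chi_i$ first and this gate last.

*Step 2: The program.* For each gate in order, list the instruction SET$(-b)$, then a READ for each incoming wire, and then a STORE for each outgoing wire. End the list with a READ of the output wire.

Give SET and STORE length $1$ and READ length $0$. The *position* of an instruction is the total length before it. Let $J$ be the length of the program, which does not depend on the weights. Choose an integer $C\ge3J+5$ with $\ln(C-2)\ge RJ+1$, and let the patience be $\theta=2C$.

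*Step 3: The corridors.* Each wire receives its own corridor. We make the following choices in order.

(a) A carry wire is stored at some position $S$ and read at a position $S'\le S-2$. It receives one road with $\Lambda_1=C-S+S'$. Set $\kappa_i=1/\Lambda_1$. All weights are now fixed.

(b) An ordinary wire of weight $G$ receives distinct rational values $\Lambda_j\in(J+1,3J+3)$ with $\sum_j1/\Lambda_j=G$. To find them, choose an integer $N$ strictly between $G(J+1)$ and $3G(J+1)$. Then take $N$ distinct rational capacities close to $G/N$ with sum $G$.

(c) Let $M\ge1$ bound the absolute values of all partial sums $-b+\sum_jG_jy_j$ of all gates, including the empty sums, for $w\in[0,1]^D$. Choose $\delta$, the reciprocal of an integer, so that $\delta M\le1/4$ and $\delta M\le\Lambda_{j+1}-\Lambda_j$ in every ordinary corridor.

(d) The output wire receives the values $\Lambda_j=1,1+\delta,1+2\delta,\dots,C-2$. Let $G_{\rm out}$ be its gain, and put $J'=\delta(G_{\rm out}-1)$. Comparison with $\int dx/x$ gives
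$$RJ\le\ln(C-2)-1\le J'\le\ln(C-2)<C-J.$$

Every $\Lambda_j$ lies in $[1,C-2]$.

*Step 4: The lanes.* Deadlines below are measured from time $kC$ in cycle $k$.

- SET$(c)$ at position $S$ has one deadline lane from $s$, with deadline $S+1+\delta c$.
- STORE has one metered lane from the end of its corridor.
- READ of a wire stored at position $S$ has one deadline lane from the end of each road $j$, in increasing order of $j$. Its deadline is $S+\Lambda_j$, except that for a carry wire it is $S+\Lambda_1-C=S'$.

Let there be $P$ lanes. The server has offset $\theta$ and visits the lanes in program order. Each on period and each switchover lasts $1/(8P)$, except that the last switchover completes a cycle of length $C$. The on periods of cycle $k\ge0$ thus lie in $[kC+\theta,kC+\theta+1/4]$.

Metered lanes have rate $8P$ and zero transit time. Deadline lanes have rate $16P$ and the transit time that produces the stated deadline. These transit times are positive because all deadlines are below $\theta$.

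*Step 5: Every equilibrium executes the program.* We prove by induction over cycles and instructions that the pointer is at most $kC$ when cycle $k$ begins, and that each instruction other than the final READ leaves it at
$$kC+(\text{length executed so far})+\delta a. \tag{10}$$
Here $a$ is the current partial sum $-b+\sum_jG_jy_j$ of the gate being evaluated on input $z^k$.

*The first SET.* Its on period $[\alpha,\beta)$ starts at $\alpha=kC+\theta$. Customers between the pointer and $kC$ would wait longer than $\theta$, so they balk. The absolute deadline $T$ lies in $[kC+3/4,kC+5/4]$. As in (9), a customer arriving at $u\in(kC,T)$ can leave by
$$\max\{u+\beta-T,\ \alpha+(u-kC)/\mu\}<\min\{\beta,u+\theta\}.$$
These customers therefore join and are served in this period. Later customers miss the deadline. The pointer becomes $T$, as (10) requires.

For the rest of the cycle, the pointer is at least $kC+3/4$. Thus $\beta<p+\theta$ in every remaining on period, and all customers passed by the pointer join. The masses computed below for deadline lanes are at most $3/2<\mu(\beta-\alpha)=2$, so Lemma 4(ii) applies to them.

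*Other SETs.* Lemma 4(ii) moves the pointer to the deadline, which gives (10).

*STORE at position $S$.* Let $r$ be the gate's complete sum, so that its value is $y=[-r]_+$. The corridor is empty when the pointer reaches this instruction, as we check below. Hence $\rho=p=kC+S+\delta r$ and $\rho+\Lambda<kC+\theta$. By Lemma 4(i), the pointer advances by $1$. Road $j$ acquires the free time
$$t_j=kC+S+\Lambda_j+\delta r.$$

*The next READ of this wire.* The pointer is at most $t_1$ when the READ begins:

- for an ordinary wire, because $\Lambda_1>J+1$;
- for the output wire, because the READ immediately follows the STORE and $\Lambda_1=1$;
- for a carry wire, because the pointer is $(k+1)C+S'-\delta$, and $r\ge-1$ since $y\le1$.

So $\rho=t_1$ for the first lane. Suppose $\rho=t_j$ for lane $j$. Its deadline is $t_j-\delta r$, so by Lemma 4(ii) it serves mass $\delta y/\Lambda_j$. Afterwards, the pointer and the free times of roads $1,\dots,j$ are at most $t_j+\delta y$.

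If there is a next road, then $t_j+\delta y\le t_{j+1}$. This follows from (c) for an ordinary wire and from $y\le1$ for the output wire. So $\rho=t_{j+1}$ for the next lane. In total the pointer advances by $\delta Gy$, where $G$ is the gain of the corridor. This preserves (10).

After the READ, the corridor is empty by time $kC+S+(C-2)+1/4$. Its next STORE begins with the pointer at least $(k+1)C+S-1/4$, as required.

*Carry wires in cycle $0$.* These are read before anything has been stored. Then $\rho=p=S'-\delta$, and the lane serves mass $\delta\kappa_i$. This is the effect of $w_i=1$, in agreement with $z^0=\mathbf 1$. The road is empty again at time $S'$, before its first STORE.

*The final READ.* The last gate has complete sum $-1+\bar h=-h(z^k)$. The cycle therefore ends with the pointer at
$$kC+J-\delta h(z^k)+\delta G_{\rm out}h(z^k)=kC+J+J'h(z^k)<(k+1)C.$$
The carry wires now hold $f(z^k)$. This completes the induction and identifies the customers who join. ∎

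**Proof of Corollary 2.** We use the following fact (Minsky 1967): there is a fixed two-counter machine for which it is undecidable, given $N$, whether it halts from counter values $(N,0)$.

Represent a machine's control state by indicator bits, and a counter value $j$ by $c=2^{-j}$. The zero test is $[2c-1]_+$. Incrementing halves $c$, and decrementing a positive counter doubles it. The product of a bit $b$ and a number $x\in[0,1]$ is $[b+x-1]_+$. One step of the machine is a sum of such products over its transitions, so a circuit computes it. Make the halting state absorbing, and clip values to $[0,1]$ by $x\mapsto[1-[1-x]_+]_+$.

To load the input from $z^0=0$, add a coordinate $\phi$ that is set to $1$ at every step. Add $[1-\phi]_+$ to the updates of the initial-state bit and the second counter. Add $[2^{-N}-\phi]_+$ to the update of the first counter. Then $z^1$ encodes the initial configuration.

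(i) Let $h$ be the halting bit. Only one bias depends on $N$, and all bounds in the proof of Theorem 3 can be chosen uniformly in $N$. So only the transit time of one SET lane varies. Equilibria exist by Theorem 1. By Theorem 3, each has throughput $(J+J')/C$ if the machine halts and $y=J/C$ otherwise. The ratio exceeds $R$.

(ii) Use instead a machine that repeatedly doubles a positive counter, and let $h$ be a bit that flips after each doubling. The $j$th doubling takes $c\,2^j+O(1)$ steps for a constant $c>0$. The running averages of $h(z^k)$ then have both $1/3$ and $2/3$ as limit points. By Theorem 3, throughput does not exist. ∎
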